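\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{M^{+}(\R^n)}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Cao--Verbitsky Theorem]{Sublinear Problems for the $p$-Laplacian:\\ A Short Proof of the Cao--Verbitsky Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Verbitsky characterized the measures $\sigma$ for which the equation
$$-\Delta_p u=\sigma\,u^q \quad\text{on }\R^n,\qquad 0<q<p-1,$$
has a positive solution, and determined the minimal solution up to constant factors in terms of two potentials of Wolff type. We give a short proof of their theorem in full generality.

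The minimal solution is the limit of one increasing sequence of bounded functions, and the pointwise bounds come from inequalities for the tail of a Wolff potential. The argument needs no auxiliary integral equation, no capacity estimates, and no uniqueness theorem for equations with measure data.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
-\Delta_p u=\sigma\,u^q & \text{in }\R^n,\\[4pt]
\displaystyle\liminf_{x\to\infty}u(x)=0, & u>0,
\end{array}\right.
\end{equation}
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$ and $0<q<p-1$. The coefficient $\sigma$ belongs to the class $\M$ of nonnegative locally finite Borel measures. As in \cite{CV}, we assume throughout that $\sigma\neq0$.

For $p=2$, Brezis and Kamin \cite{BK} showed that a bounded solution exists exactly when the Newtonian potential $\mathbf N\sigma$ is bounded, and that it lies between multiples of $(\mathbf N\sigma)^{1/(1-q)}$ and $\mathbf N\sigma$. Cao and Verbitsky \cite{CV} settled the existence problem for all $p$ and $\sigma$, with matching upper and lower bounds. Our aim is to give a simple proof of their result.

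Two potentials enter the statement. The first is the Wolff potential
$$
\W\sigma(x)=\int_0^\infty\left[\frac{\sigma(B(x,r))}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}{r}.
$$
To define the second, for a ball $B$ let $\varkappa(B)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{kappa}
\left(\int_B\vp^q\,d\sigma\right)^{\frac1q}\le\varkappa(B)\,\|\Delta_p\vp\|^{\frac1{p-1}}
\end{equation}
for all $p$-superharmonic $\vp$ in $\R^n$ with $\liminf_{x\to\infty}\vp(x)=0$ for which the total mass $\|\Delta_p\vp\|$ of the measure $-\Delta_p\vp$ is finite. The intrinsic potential of \cite{CV} is
$$
\K\sigma(x)=\int_0^\infty\left[\frac{\varkappa(B(x,r))^{\frac{q(p-1)}{p-1-q}}}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}{r}.
$$
Solvability is decided by the conditions
\begin{align}
\int_1^\infty\left[\frac{\sigma(B(0,r))}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}{r}&<\infty,\label{condW}\\
\int_1^\infty\left[\frac{\varkappa(B(0,r))^{\frac{q(p-1)}{p-1-q}}}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}{r}&<\infty.\label{condK}
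\end{align}
Solutions and supersolutions are taken in the $p$-superharmonic sense, which is the same as the locally renormalized sense (see Sec.~\ref{pre}).

\begin{theorem}[{\cite[Theorem 1.1]{CV}}]\label{main}
Let $1<p<\infty$, $0<q<p-1$, and $\sigma\in\M$, $\sigma\ne0$.

{\rm (i)} If $p<n$, then under conditions \eqref{condW} and \eqref{condK} problem \eqref{eq1} has a minimal solution $u$. At every point of $\R^n$,
\begin{equation}\label{two-sided}
C^{-1}\left[\K\sigma+(\W\sigma)^{\frac{p-1}{p-1-q}}\right]\le u\le C\left[\K\sigma+(\W\sigma)^{\frac{p-1}{p-1-q}}\right],
\end{equation}
with $C=C(n,p,q)$.

{\rm (ii)} If $p<n$ and $v$ is a nontrivial supersolution, then \eqref{condW} and \eqref{condK} are satisfied, and $v\ge u$ everywhere.

{\rm (iii)} If $p\ge n$, the only supersolution is $v\equiv0$.
\end{theorem}

The proof in \cite{CV} passes through the integral equation $u=\W(u^qd\sigma)$. Separate iteration arguments give a lower bound for its supersolutions, solutions in $L^q(d\sigma)$, and solutions in $L^q_{\rm loc}(d\sigma)$ (Theorems 3.4, 4.4 and 4.8 there). A further iteration then yields the solution of \eqref{eq1}. Each of its steps involves Dirichlet problems on expanding balls, and relies on a capacity estimate and on the uniqueness of renormalized solutions.

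Later work has improved parts of this scheme. Verbitsky \cite{V} gave a direct proof of the upper bound, valid for all solutions, while retaining the lower bound and the construction of \cite{CV}. Phuc and Verbitsky \cite{PV2} corrected the comparison principle \cite[Lemma 5.2]{CV} and studied uniqueness. Hara and Seesanea \cite{HS} and Hara \cite{H} constructed minimal solutions under energy conditions, approximating the data by measures with bounded potentials.

\medskip

The present proof rests on three observations.

First, the iteration can start from a small constant on a compact set, with a larger piece of $\sigma$ admitted at each step. All iterates are then bounded and vanish at infinity, so only an easy case of the comparison principle is needed. Their Riesz measures are finite and obey an a priori bound. Hence there is no need to construct a barrier or to prove beforehand that the potentials in \eqref{two-sided} are locally in $L^q(d\sigma)$.

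Second, the sequence forgets its starting point. By homogeneity, the $j$-th iterate is at most $\lambda^{(q/(p-1))^j}v$ for any nontrivial supersolution $v$ and some $\lambda>0$. This gives minimality, and one more comparison gives the condition at infinity.

Third, the lower bound by $(\W\sigma)^{\frac{p-1}{p-1-q}}$ follows by integrating a first order differential inequality for the tail of a Wolff potential.

Several ingredients are borrowed, although we prove them here. The maximal function argument for the lower bound by $\K\sigma$ is that of \cite[Lemma 4.2]{CV}. The splitting and the use of H\"older's inequality in the upper bound come from \cite[Theorem 4.8]{CV} and \cite[Lemma 3.3]{V}. The sets in Lemma~\ref{exhaust} are those used in \cite{HS} and \cite{PV2}, where they are shown to exhaust the measure by means of capacity. Lemma~\ref{comparison} is a simple case of comparison principles of the kind proved in \cite{H} and \cite{PV2}. Scaling arguments for concave operators go back to Krasnoselskii \cite{Kra}. The differential inequality is a one-dimensional counterpart of the substitution $u\mapsto u^{\frac{p-1-q}{p-1}}$; compare \cite{BK} and \cite[Sec.~7]{CV}.

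The paper is arranged as follows. Sec.~\ref{pre} states the results we quote: standard facts on the equation $-\Delta_pu=\mu$, and the maximal theorem. None of them concerns the sublinear problem. Sec.~\ref{wolff} contains elementary estimates of Wolff potentials. In Sec.~\ref{integral} we derive the two-sided bounds, and in Sec.~\ref{proof} we prove Theorem~\ref{main}.

\section{Preliminaries}\label{pre}

We write
$$\theta=\frac q{p-1}\in(0,1),\qquad A(\xi)=|\xi|^{p-2}\xi .$$
The letters $c$ and $C$ stand for positive constants depending only on $n,p,q$. Balls are open, $2B=B(x,2r)$ if $B=B(x,r)$, and $\nu_E$ is the restriction of a measure $\nu$ to $E$. Except in the proof of Theorem~\ref{main}(iii), we assume $1<p<n$.

A lower semicontinuous function $v\colon\R^n\to(-\infty,\infty]$, $v\not\equiv\infty$, is \emph{$p$-superharmonic} if, for every bounded open set $D$ and every $h\in C(\overline D)$ that is $p$-harmonic in $D$, the inequality $h\le v$ on $\partial D$ implies $h\le v$ in $D$. Taking $h$ constant shows that
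\begin{equation}\label{inf}
\inf_{\R^n}v=\liminf_{x\to\infty}v(x).
\end{equation}

We use the following basic properties \cite[Chapters 7 and 21]{HKM}. A $p$-superharmonic function $v$ is finite a.e. If $v\ge0$, then either $v\equiv0$ or $v>0$ everywhere. An inequality between two $p$-superharmonic functions that holds a.e.\ holds everywhere. The truncations $\min(v,k)$ lie in $W^{1,p}_{\rm loc}(\R^n)$. With $Dv=\lim_{k\to\infty}\nabla\min(v,k)$, the field $A(Dv)$ is locally integrable, and there is a unique $\mu[v]\in\M$, the \emph{Riesz measure} of $v$, such that
$$
\int_{\R^n}A(Dv)\cdot\nabla\phi\,dx=\int_{\R^n}\phi\,d\mu[v],\qquad\phi\in C_0^\infty(\R^n).
$$
Clearly $\mu[av+b]=a^{p-1}\mu[v]$ for $a>0$ and $b\in\R$.

\begin{Definition}
A \emph{supersolution} is a $p$-superharmonic function $v\ge0$ in $\R^n$ with $d\mu[v]\ge v^qd\sigma$; no condition at infinity is imposed. It is \emph{nontrivial} if $v\not\equiv0$. It is a \emph{solution} of \eqref{eq1} if, in addition, $d\mu[v]=v^qd\sigma$, $v>0$, and $\liminf_{x\to\infty}v(x)=0$.
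\end{Definition}

Since $\mu[v]$ is locally finite, supersolutions belong to $L^q_{\rm loc}(d\sigma)$.

In the next theorem, (i) is the estimate of Kilpel\"ainen and Mal\'y \cite{KM2}. Part (ii) is the entire space version of their existence theorem \cite{KM1}; see \cite{PV1} or \cite[Theorem 3.10]{PV2}.

\begin{theorem}\label{KM}
{\rm (i)} There is $K=K(n,p)$ such that every $p$-superharmonic $v$ in $\R^n$ with $\inf v=0$ satisfies
$$K^{-1}\,\W\mu[v]\le v\le K\,\W\mu[v]\quad\text{everywhere in }\R^n.$$

{\rm (ii)} Every finite measure $\nu\in\M$ is the Riesz measure of some $p$-superharmonic function in $\R^n$ with infimum $0$.
\end{theorem}

For each finite $\nu$ we choose one such function and call it $\G\nu$. Applying (i) to $v-\inf v$, we see that
\begin{equation}\label{lowKM}
\W\mu[v]\le Kv\quad\text{for every $p$-superharmonic }v\ge0.
\end{equation}

\begin{theorem}[{\cite[Lemma 7.3]{HKM}, \cite[Theorem 3.1]{TW}}]\label{TW}
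Let $u_j\ge0$ be $p$-superharmonic in $\R^n$, and let $u_j\uparrow u\not\equiv\infty$. Then $u$ is $p$-superharmonic, and $\int\phi\,d\mu[u_j]\to\int\phi\,d\mu[u]$ for all $\phi\in C_0^\infty(\R^n)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.15]{KKT}}]\label{KKT}
Let $v\ge0$ be $p$-superharmonic in $\R^n$. If $\phi\in C_0^\infty(\R^n)$, and $h$ is a Lipschitz function on $\R$ whose derivative has compact support, then
\begin{equation}\label{renorm}
\int h'(v)\,|Dv|^p\phi\,dx+\int h(v)\,A(Dv)\cdot\nabla\phi\,dx=\int h(v)\,\phi\,d\mu[v],
\end{equation}
where $h(\infty)=\lim_{s\to\infty}h(s)$.
\end{theorem}

Identity \eqref{renorm} is the defining property of locally renormalized solutions. Conversely, such solutions have $p$-superharmonic representatives \cite{KKT}, so we do not distinguish between the two notions.

Finally, we need the weak type inequality for the centered maximal function, a standard consequence of the Besicovitch covering theorem.

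\begin{theorem}[{\cite[Theorem 2.19]{Mat}}]\label{maximal}
For $\nu,\omega\in\M$ and $y\in{\rm supp}\,\omega$, let
$$\mathcal M(y)=\sup_{r>0}\frac{\nu(B(y,r))}{\omega(B(y,r))}.$$
Then $\omega(\{\mathcal M>s\})\le b\,\nu(\R^n)/s$ for all $s>0$, where $b=b(n)$.
\end{theorem}

\section{Wolff potential estimates}\label{wolff}

For $t\ge0$, let $\W\nu(x;t)$ and $\K\sigma(x;t)$ be the \emph{tails} obtained by integrating over $(t,\infty)$ instead of $(0,\infty)$:
\begin{align*}
\W\nu(x;t)&=\int_t^\infty\left[\frac{\nu(B(x,r))}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}r,\\
\K\sigma(x;t)&=\int_t^\infty\left[\frac{\varkappa(B(x,r))^{\frac q{1-\theta}}}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}r .
\end{align*}
Put
$$\Phi(x,t)=\K\sigma(x;t)+\W\sigma(x;t)^{\frac1{1-\theta}}.$$
Then $\Phi(x,0)$ is the expression in brackets in \eqref{two-sided}, and conditions \eqref{condW} and \eqref{condK} together say that $\Phi(0,1)<\infty$. Since $\varkappa(B)$ increases with $B$, if $\Phi(x,t)<\infty$ for some $(x,t)$, then $\varkappa(B)<\infty$ for every ball.

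Let $c_0=2^{\frac{n-p}{p-1}}$. A change of variable gives
\begin{equation}\label{double}
\int_t^\infty\left[\frac{\nu(B(x,2r))}{r^{n-p}}\right]^{\frac1{p-1}}\frac{dr}r=c_0\,\W\nu(x;2t)\le c_0\,\W\nu(x;t).
\end{equation}
If $|x-y|\le t\le r$, then $B(y,r)\subset B(x,2r)$. Hence
\begin{equation}\label{tail}
\W\nu(y;t)\le c_0\,\W\nu(x;t)\qquad\text{whenever }|x-y|\le t.
\end{equation}

\begin{lemma}\label{local}
Let $\nu\in\M$ and $B=B(x,t)$. Then
\begin{equation}\label{split}
c_0^{-1}\,\W\nu(x;t)\le\W\nu(y)\le K\,\G\nu_{2B}(y)+c_0\,\W\nu(x;t),\qquad y\in B.
\end{equation}
If $\varkappa(B)<\infty$, then
\begin{equation}\label{Lq}
\int_B(\W\nu)^q\,d\sigma\le C\,\varkappa(B)^q\,\nu(2B)^\theta+C\,\W\nu(x;t)^q\,\sigma(B).
\end{equation}
\end{lemma}

\begin{proof}
The left inequality in \eqref{split} follows from \eqref{tail} with $x$ and $y$ interchanged. For $y\in B$ and $r<t$ we have $B(y,r)\subset2B$, so $\W\nu(y)\le\W\nu_{2B}(y)+\W\nu(y;t)$. Now \eqref{lowKM} and \eqref{tail} give the right inequality. Raising it to the power $q$, integrating over $B$, and using \eqref{kappa} with $\vp=\G\nu_{2B}$, we obtain \eqref{Lq}.
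\end{proof}

\begin{lemma}\label{exhaust}
If $\Phi(0,1)<\infty$, there are compact sets $E_0\subset E_1\subset\cdots$ with $\sigma(E_0)>0$ and $\sigma(\R^n\setminus\bigcup_jE_j)=0$, such that each $\W\sigma_{E_j}$ is bounded and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
By \eqref{Lq} with $\nu=\sigma$ and $B=B(0,t)$, $t\ge1$, we have $\W\sigma<\infty$ $d\sigma$-a.e. By Fatou's lemma, $\W\sigma$ is lower semicontinuous. Hence the sets
$$F_k=\{x:\ |x|\le k,\ \W\sigma(x)\le k\},\qquad k=1,2,\ldots,$$
are compact and increase to a set of full $\sigma$-measure. Choose $N$ with $\sigma(F_N)>0$, and put $E_j=F_{N+j}$.

Let $E=E_j$ and $x\in\R^n$. Let $y$ be a point of $E$ nearest to $x$, and $d=|x-y|$. The balls $B(x,r)$ with $r\le d$ miss $E$, so by \eqref{tail},
$$\W\sigma_E(x)=\W\sigma_E(x;d)\le c_0\,\W\sigma(y)\le c_0(N+j).$$
Also $\W\sigma_E(x;d)\le C\,[\sigma(E)\,d^{p-n}]^{\frac1{p-1}}$, which tends to $0$ as $x\to\infty$.
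\end{proof}

\section{Estimates for nonlinear integral inequalities}\label{integral}

Both bounds in \eqref{two-sided} will come from the following statement about measures.

\begin{theorem}\label{bounds}
Let $\omega\in\M$, $\omega\ne0$, and suppose that $\W\omega(x;t)<\infty$ for all $x\in\R^n$ and $t>0$. Then the following hold for all $x\in\R^n$ and $t\ge0$.

{\rm (i)} If $d\omega\ge K^{-q}(\W\omega)^q\,d\sigma$, then $\W\omega(x;t)\ge c\,\Phi(x,t)$.

{\rm (ii)} If $d\omega\le K^{q}(\W\omega)^q\,d\sigma$, then $\W\omega(x;t)\le C\,\Phi(x,t)$.
\end{theorem}

\begin{proof}
By monotone convergence we may assume $t>0$. Fix $x$ and write $T(r)=\W\omega(x;r)$. This function is positive, nonincreasing, and locally Lipschitz on $(0,\infty)$, and it tends to $0$ as $r\to\infty$.

(i) By \eqref{split}, $\W\omega\ge T(r)/c_0$ on $B(x,r)$. The hypothesis therefore gives $\omega(B(x,r))\ge c\,T(r)^q\sigma(B(x,r))$, and for a.e.\ $r$,
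$$
-r\,T'(r)=\left[\frac{\omega(B(x,r))}{r^{n-p}}\right]^{\frac1{p-1}}\ge c\,T(r)^\theta\left[\frac{\sigma(B(x,r))}{r^{n-p}}\right]^{\frac1{p-1}}.
$$
Dividing by $r\,T(r)^\theta$ and integrating over $(t,\infty)$, we get
\begin{equation}\label{low1}
T(t)^{1-\theta}\ge c\,\W\sigma(x;t).
\end{equation}

Next, let $B$ be a ball, let $\vp\not\equiv0$ be a test function in \eqref{kappa}, and let $\nu=\mu[\vp]$. By \eqref{inf}, Theorem~\ref{KM}(i), and the definition of $\mathcal M$ in Theorem~\ref{maximal},
$$\vp\le K\,\W\nu\le K\,\mathcal M^{\frac1{p-1}}\,\W\omega\quad\text{on }{\rm supp}\,\omega.$$
This holds $d\sigma$-a.e., because $\W\omega>0$ and the hypothesis imply $\sigma\ll\omega$. Using the hypothesis again, and then Theorem~\ref{maximal}, we find
\begin{align*}
\int_B\vp^q\,d\sigma&\le K^{2q}\int_B\mathcal M^\theta\,d\omega\le K^{2q}\int_0^\infty\min\left\{\omega(B),\ b\,\nu(\R^n)\,s^{-1/\theta}\right\}ds\\
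&=C\,\omega(B)^{1-\theta}\,\nu(\R^n)^\theta.
\end{align*}
Thus $\varkappa(B)^{\frac q{1-\theta}}\le C\,\omega(B)$ for every ball, and so $\K\sigma(x;t)\le C\,T(t)$. Together with \eqref{low1}, this proves (i).

(ii) We may assume $\Phi(x,t)<\infty$. For $r\ge t$ and $B=B(x,r)$, the hypothesis and \eqref{Lq} give
$$
\frac{\omega(B)}{r^{n-p}}\le C\left[\frac{\varkappa(B)^{\frac q{1-\theta}}}{r^{n-p}}\right]^{1-\theta}\left[\frac{\omega(2B)}{r^{n-p}}\right]^\theta+C\,T(t)^q\,\frac{\sigma(B)}{r^{n-p}}.
$$
Raise this to the power $\frac1{p-1}$ and integrate over $(t,\infty)$ against $dr/r$. By H\"older's inequality and \eqref{double},
$$
T(t)\le C\,T(t)^\theta\left[\K\sigma(x;t)^{1-\theta}+\W\sigma(x;t)\right]\le C\,T(t)^\theta\,\Phi(x,t)^{1-\theta}.
$$
Since $0<T(t)<\infty$, (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We need the comparison principle only when the smaller function is bounded and vanishes at infinity.

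\begin{lemma}\label{comparison}
Let $u,v\ge0$ be $p$-superharmonic in $\R^n$, with $\mu[u]\le\mu[v]$. If $u$ is bounded and $u(x)\to0$ as $x\to\infty$, then $u\le v$ everywhere.
\end{lemma}

\begin{proof}
Fix $k>\sup u$ and $\varepsilon>0$. The function
$$\psi=(u-v-\varepsilon)_+=(u-\min(v,k)-\varepsilon)_+$$
is bounded, has compact support, and belongs to $W^{1,p}(\R^n)$. It vanishes on the set $\{v>k\}$, which is open.

Let $h$ be smooth and nonincreasing, with $h=1$ on $(-\infty,k]$ and $h=0$ on $[k+1,\infty)$. For $0\le\phi\in C_0^\infty(\R^n)$, the first term in \eqref{renorm} is nonpositive, so
$$\int h(v)A(Dv)\cdot\nabla\phi\,dx\ge\int h(v)\,\phi\,d\mu[v]\ge\int h(v)\,\phi\,d\mu[u].$$
Subtracting this from the equation for $u$ gives
$$
\int\big[A(\nabla u)-h(v)A(Dv)\big]\cdot\nabla\phi\,dx\le\int_{\{v>k\}}\phi\,d\mu[u].
$$
The field in brackets is in $L^{p/(p-1)}_{\rm loc}$, because $u$ and $\min(v,k+1)$ are in $W^{1,p}_{\rm loc}$.

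Now take for $\phi$ the standard mollifications of $\psi$. They are uniformly bounded, are supported in a fixed ball, and converge to $\psi$ in $W^{1,p}$. They also converge to $0$ at every point of the open set $\{v>k\}$, so the right side tends to $0$ by dominated convergence. Since $h(v)=1$ where $\psi>0$, the limit inequality is
$$\int_{\{\psi>0\}}\big[A(\nabla u)-A(Dv)\big]\cdot(\nabla u-Dv)\,dx\le0.$$
By the strict monotonicity of $A$, $\nabla\psi=0$ a.e., and hence $\psi=0$ a.e. Letting $\varepsilon\to0$, we get $u\le v$ a.e., and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Steps 1--4 we assume $p<n$.

\smallskip
\emph{Step 1. Necessity and the lower bound.}
Let $v$ be a nontrivial supersolution and $\omega=\mu[v]$. Then $v>0$, so $\omega\ne0$. By \eqref{lowKM}, $\W\omega\le Kv$, whence $d\omega\ge K^{-q}(\W\omega)^qd\sigma$. Every ball contains a point where $v$ is finite, so by \eqref{split} all tails $\W\omega(x;t)$, $t>0$, are finite. Theorem~\ref{bounds}(i) now gives
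\begin{equation}\label{necessary}
\Phi(0,1)\le C\,\W\omega(0;1)<\infty,\qquad\Phi(x,0)\le C\,\W\omega(x)\le C\,v(x).
\end{equation}
Thus \eqref{condW} and \eqref{condK} hold, and $v$ satisfies the lower bound in \eqref{two-sided}.

\smallskip
\emph{Step 2. The iteration.}
Assume \eqref{condW} and \eqref{condK}, and let $E_j$ be the sets of Lemma~\ref{exhaust}. The function $\W\sigma_{E_0}$ is positive, bounded, and lower semicontinuous, so $m=K^{-1}\min_{E_0}\W\sigma_{E_0}$ is positive and finite. Put $\varepsilon=m^{\frac q{1-\theta}}$, and define
\begin{equation}\label{iteration}
\omega_0=\varepsilon\,\sigma_{E_0},\qquad u_j=\G\omega_j,\qquad d\omega_{j+1}=u_j^q\,d\sigma_{E_{j+1}},\qquad j\ge0.
\end{equation}
By induction, $\omega_j$ is at most a constant multiple of $\sigma_{E_j}$, and $u_j\le K\,\W\omega_j$ is bounded and vanishes at infinity. Hence, by Lemma~\ref{comparison}, for every $p$-superharmonic $v\ge0$,
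\begin{equation}\label{rule}
\omega_j\le\mu[v]\quad\Longrightarrow\quad u_j\le v.
\end{equation}

On $E_0$ we have $u_0\ge K^{-1}\W\omega_0\ge m\,\varepsilon^{\frac1{p-1}}$, so $u_0^q\ge m^q\varepsilon^\theta=\varepsilon$ there. Thus $\omega_0\le\omega_1$. If $\omega_j\le\omega_{j+1}$, then $u_j\le u_{j+1}$ by \eqref{rule}, and so $\omega_{j+1}\le\omega_{j+2}$. Both sequences are therefore nondecreasing. Let
$$u=\lim_{j\to\infty}u_j\ge u_0>0,\qquad d\omega=u^q\,d\sigma.$$
Since $\bigcup_jE_j$ has full $\sigma$-measure, the densities $d\omega_j/d\sigma$ increase to $u^q$ $d\sigma$-a.e.

\smallskip
\emph{Step 3. The upper bound and the equation.}
Each $\omega_j$ is a finite nonzero measure, so its tails with $t>0$ are finite. Moreover,
$$d\omega_j\le d\omega_{j+1}\le u_j^q\,d\sigma\le K^q(\W\omega_j)^q\,d\sigma.$$
By Theorem~\ref{bounds}(ii) and monotone convergence,
$$\W\omega(x;t)\le C\,\Phi(x,t),\qquad x\in\R^n,\ t\ge0.$$
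Taking $t=0$, we obtain $u\le K\,\W\omega\le C\,\Phi(\cdot,0)$, which is the upper bound in \eqref{two-sided}.

Taking $x=0$ and $t=1$, we obtain $\W\omega(0;1)<\infty$. In particular, $\omega$ is locally finite. By \eqref{split} with $B=B(0,1)$, the potential $\W\omega$ is finite a.e.\ in $B$, so $u\not\equiv\infty$. Theorem~\ref{TW} shows that $u$ is $p$-superharmonic and $\mu[u]=\omega$, that is, $-\Delta_pu=\sigma u^q$. The lower bound in \eqref{two-sided} now follows from \eqref{necessary}.

\smallskip
\emph{Step 4. Minimality and the condition at infinity.}
Let $v$ be a nontrivial supersolution. It is bounded away from $0$ on the compact set $E_0$, so $\omega_0\le\lambda^{p-1}\mu[v]=\mu[\lambda v]$ for some $\lambda>0$. By \eqref{rule}, $u_0\le\lambda v$. If $u_j\le av$ for a constant $a>0$, then
$$d\omega_{j+1}\le a^qv^q\,d\sigma\le d\mu[a^\theta v],$$
and \eqref{rule} gives $u_{j+1}\le a^\theta v$. Hence $u_j\le\lambda^{\theta^j}v$ for all $j$. Letting $j\to\infty$, we get $u\le v$.

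The function $u-\inf u$ is nonnegative and $p$-superharmonic, with Riesz measure $\omega\ge\omega_j$. By \eqref{rule}, $u_j\le u-\inf u$ for all $j$, so $u\le u-\inf u$. As $u\not\equiv\infty$, it follows that $\inf u=0$, and $\liminf_{x\to\infty}u(x)=0$ by \eqref{inf}. This completes the proof of (i) and (ii).

\smallskip
\emph{Step 5. The case $p\ge n$.}
We recall the usual proof that a $p$-superharmonic function $v\ge0$ is then constant. Let $g(s)=\log s$ if $p=n$, and $g(s)=s^{\frac{p-n}{p-1}}$ if $p>n$. Fix $z\in\R^n$ and $0<r<R$. Since $g(|x-z|)$ is $p$-harmonic for $x\ne z$, the definition of $p$-superharmonicity gives
$$
v(x)\ge\frac{g(R)-g(|x-z|)}{g(R)-g(r)}\,\min_{\overline{B(z,r)}}v,\qquad r<|x-z|<R.
$$
Letting $R\to\infty$ and then $r\to0$, we get $v(x)\ge v(z)$ by lower semicontinuity. Thus $v$ is constant and $\mu[v]=0$. If $v$ is a supersolution, then $v^qd\sigma=0$, and $v\equiv0$ because $\sigma\ne0$. This proves (iii).
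\end{proof}

\begin{Remark}
The argument also recovers the result of \cite{V} that \eqref{two-sided} holds for every solution $v$ of \eqref{eq1}. Indeed, the tails of $\omega=\mu[v]$ are finite by Step 1, and $v\le K\,\W\omega$ by Theorem~\ref{KM}(i). Hence $d\omega=v^qd\sigma\le K^q(\W\omega)^qd\sigma$, and Theorem~\ref{bounds}(ii) applies.
\end{Remark}

\end{document}
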